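# Lattices with no universal traversal sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blind robot follows a fixed infinite list of moves in an unknown connected subgraph of a lattice, ignoring moves along missing edges. Leader and Spink asked whether a single list explores every subgraph of the square lattice. We prove that no such list exists for $\mathbb Z^d$ when $d\ge4$. The obstruction also occurs in dimension two: no such list exists for any sufficiently large set of moves in $\mathbb Z^2$, or for the square lattice with one long jump added in each direction. The nearest-neighbour cases $d=2,3$ remain open. We also show that in every dimension $d\ge 2$ a random list almost surely escapes at linear speed in some subgraph, answering a question of Aru, Groenland, Johnston, Narayanan, Roberts and Scott.

## 1. Introduction

A *step set* is a finite symmetric generating set $S$ of $\mathbb Z^d$ with $0\notin S$. A *maze* is a connected subgraph $G$ of the Cayley graph of $(\mathbb Z^d,S)$ that contains the origin. An infinite word $w=w_1w_2\cdots$ over $S$ drives a robot in $G$ by

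$$x_0=0,\qquad x_t=\begin{cases}x_{t-1}+w_t&\text{if }\{x_{t-1},x_{t-1}+w_t\}\text{ is an edge of }G,\\ x_{t-1}&\text{otherwise.}\end{cases}$$

The word is a *universal traversal sequence* for $(\mathbb Z^d,S)$ if the robot visits every vertex of every maze. The definition in [3] asks for infinitely many visits, so our nonexistence results apply to it as well.

### Previous results

For finite graphs of a given size, a long random word is universal with high probability (Aleliunas, Karp, Lipton, Lovász and Rackoff [1]). In 2011, Leader and Spink asked whether $\mathbb Z^2$ with unit steps has a universal traversal sequence; see [4].

The strongest positive result is due to David and Tiba [4]. They construct one word that explores every maze obtained from $\mathbb Z^2$ by deleting arbitrary horizontal edges and finitely many vertical edges in consecutive columns.

The strongest negative result is due to Aru, Groenland, Johnston, Narayanan, Roberts and Scott [3]. They show that a uniformly random word is almost surely not universal, and that one maze can defeat countably many independent random words. As reported in [3], the case of one word was found independently by Balister, Bollobás, Leader and Walters.

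The existence question is named in [3] as a motivation for that work. To our knowledge, it had not been decided for any step set in any dimension $d\ge2$.

### New results

Put $H=2^{139}$. We make no attempt to optimise constants.

**Theorem 1.** *Suppose that $S$ contains vectors $g_1,g_2,g_3,g_4$ whose linear span has dimension at least two, and which satisfy no integer relation $\sum n_ig_i=0$ with $0<\max|n_i|\le H$. Then for every word over $S$ there is a maze in which some vertex at graph distance at most $H$ from the origin is never visited. The maze may be taken to be a tree.*

**Corollary 2.** *There is no universal traversal sequence for $(\mathbb Z^d,S)$ in any of the following cases.*

1. *$d\ge4$ and $S$ is any step set, in particular the set of unit steps.*
2. *$d\ge2$ and $S$ is any step set with $|S|>(2H+1)^4$.*
3. *$d=2$ and $S=\{\pm e_1,\pm e_2,\pm Le_1,\pm Le_2\}$ for an integer $L>H$.*

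*Proof.* In case 1, take four linearly independent elements of $S$. In case 2, take linearly independent $g_1,g_2$ and then choose $g_3,g_4$ in turn. A prospective relation in which the new vector has nonzero coefficient excludes at most one choice, and there are at most $(2H+1)^4$ such relations. In case 3, take $e_1,e_2,Le_1,Le_2$. ∎

On the two-dimensional lattices in Corollary 2, every subgraph is recurrent, so a random word explores each fixed maze almost surely. Nevertheless, every word fails in some maze.

In high dimensions the failure is as strong as possible.

**Theorem 3.** *Let $d\ge H$. For every word of unit steps there is a self-avoiding path in $\mathbb Z^d$ containing the origin, on which the robot never visits some neighbour of the origin. For a uniformly random word, almost surely the path can be chosen to be infinite, with each vertex visited only finitely often.*

This answers, for large $d$, the question in [3, §4] of whether a random word is almost surely recurrent on all paths simultaneously. Another problem in [3, §4] asks for the supremum of $\alpha$ such that a random word can be made to escape at rate $t^\alpha$. Linear speed was left open there even in high dimensions. The answer is $\alpha=1$ in every dimension.

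**Theorem 4.** *For each $d\ge2$ there is $c_d>0$ such that, for almost every uniformly random word of unit steps in $\mathbb Z^d$, some maze satisfies $\liminf_{t\to\infty}\langle x_t,e_1\rangle/t\ge c_d$.*

Theorem 1 needs four generators, so it does not settle the original Leader–Spink question for unit steps in $\mathbb Z^2$, or the same question in $\mathbb Z^3$.

### Method

David and Tiba [4] observed that no word explores all abstract edge-labelled paths: label a path by the word itself, and the robot walks away. The difficulty in a lattice is that this path intersects itself.

We therefore keep only a subsequence of the word, selected by reading it backwards. If each direction comes in many distinguishable colours, the selected letters form straight runs whose directions are dictated by the word but whose lengths we may choose. A multiscale argument chooses bounded lengths that make the path self-avoiding.

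The colours come from a fourth generator. We replace each vertex of the path by a copy of one fixed interval, so the robot's position within its interval does not depend on the maze. This device is related to the mazes in [4] that contain all vertical edges.

Throughout, $\|\cdot\|$ is the supremum norm, and

$$M=2^{120},\qquad K=2^{14}M,\qquad N=10K,\qquad\text{so that}\quad H=32K.$$

## 2. Chains and corridors

Consider an alphabet whose letters come in inverse pairs $a\ne a^{-1}$, together with an extra blank symbol. Let $(u_t)_{t\in\mathbb Z}$ be a sequence of letters and blanks.

A *chain* is a set $C=\{t_1<t_2<\cdots\}$ of nonblank times, finite or infinite, such that

$$s\in C,\quad t>s,\quad u_t=u_s^{-1}\quad\Longrightarrow\quad C\cap(s,t)\ne\emptyset. \tag{1}$$

Put $a_j=u_{t_j}$. The *corridor* of $C$ is the path on vertices $0,1,2,\ldots$ with one edge for each element of $C$. The move $j-1\to j$ is labelled $a_j$, and its reverse is labelled $a_j^{-1}$. By (1), $a_{j+1}\ne a_j^{-1}$, so the moves out of each vertex have distinct labels. At time $t$, a robot in the corridor makes the move labelled $u_t$ if there is one, and otherwise stays put.

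**Lemma 5.** *Let $m(t)=|C\cap(-\infty,t]|$. If the robot is at vertex $m(0)$ at time $0$, then its position $J_t$ satisfies $J_t\ge m(t)$ for all $t\ge0$.*

*Proof.* Suppose that $J_{t-1}\ge m$, where $m=m(t-1)$.

If $t\notin C$, the claim could fail only if $J_{t-1}=m\ge1$ and $u_t=a_m^{-1}$. This contradicts (1), because $C\cap(t_m,t)$ is empty.

If $t\in C$, then $u_t=a_{m+1}$. A robot at $m$ moves to $m+1$. A robot at $m+1$ does not move down, since $a_{m+1}\ne a_{m+1}^{-1}$. A robot at $m+2$ or beyond moves down by at most one. In each case $J_t\ge m+1$. ∎

## 3. Spreading out a planar sequence

An *$r$-cell* is a square $r(z+[0,1)^2)$ with $z\in\mathbb Z^2$. In the next lemma, the bound does not depend on the length of the sequence.

**Lemma 6.** *For any $b_0,\ldots,b_n\in\mathbb R^2$ there are $q_0,\ldots,q_n\in\mathbb R^2$, with $\|q_i-q_{i-1}\|\le1$ for all $i$, such that every $1$-cell contains $b_i+q_i$ for at most $M$ indices $i$.*

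We use the Lovász local lemma [5] in the following form; see [2, Chapter 5]. Suppose that each of finitely many events has probability at most $p$, is determined by a subset of a family of independent random variables, and shares variables with at most $\Delta$ of the other events. If $ep(\Delta+1)\le1$, then with positive probability none of the events occurs.

*Proof.* Call a sequence *$r$-sparse* if each $r$-cell contains at most $r^{3/2}$ of its terms, counted with multiplicity. Put $r_k=2^{16k}$.

**Claim.** *If $k\ge5$ and $(p_i)_{i=0}^n$ is $r_{k+1}$-sparse, then $(p_i+y_i)$ is $r_k$-sparse for some sequence $(y_i)$ with $\|y_i-y_{i-1}\|\le2^{16-4k}$.*

The claim implies the lemma. Indeed, $(b_i)$ is $r_k$-sparse for all large $k$. Apply the claim repeatedly, down to $k=5$, and let $(q_i)$ be the sum of the perturbations. Its increments have norm at most $\sum_{k\ge5}2^{16-4k}<1$. Every $1$-cell lies in an $r_5$-cell, and $r_5^{3/2}=M$.

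To prove the claim, write $r=r_k$, $R=r_{k+1}$ and $h=r^{5/4}=2^{20k}$. Let $V_0,V_1,\ldots$ be independent and uniform on $[0,R]^2$. For $i=jh+s$ with $0\le s<h$, say that $i$ belongs to block $j$, and set

$$y_i=(1-s/h)V_j+(s/h)V_{j+1}.$$

Then $y_i\in[0,R]^2$ and $\|y_i-y_{i-1}\|\le R/h=2^{16-4k}$.

Fix an $r$-cell $Q$. Call $i$ *relevant* to $Q$ if $p_i+[0,R]^2$ meets $Q$. Since $Q$ lies in one $R$-cell, the points $p_i$ with $i$ relevant lie in four $R$-cells. Hence at most $4R^{3/2}$ indices are relevant.

One of the two coefficients defining $y_i$ is at least $1/2$. Conditioning on the other variable gives

$$\mathbb P(p_i+y_i\in Q)\le4r^2/R^2.$$

Let $Z_j$ count the indices $i$ in block $j$ with $p_i+y_i\in Q$. Then $0\le Z_j\le h$ and

$$\sum_j\mathbb EZ_j\le16r^2R^{-1/2}=r^{3/2}/16.$$

The $Z_j$ with $j$ even are independent. Since $e^x\le1+2x$ on $[0,1]$, we have $\mathbb Ee^{Z_j/h}\le\exp(2\mathbb EZ_j/h)$. Markov's inequality gives

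$$\mathbb P\Big(\sum_{j\text{ even}}Z_j>\tfrac12r^{3/2}\Big)\le\exp\Big(\frac{r^{3/2}/8-r^{3/2}/2}{h}\Big)=\exp\big(-\tfrac38\,2^{4k}\big).$$

The same holds for odd $j$. So the event $E_Q$ that $Q$ contains more than $r^{3/2}$ perturbed terms has probability at most $p=2\exp(-\frac38\,2^{4k})$.

Only finitely many cells have a relevant index. The event $E_Q$ is determined by the at most $8R^{3/2}$ variables $V_j$ used by indices relevant to $Q$. Each variable is used by at most $2h$ indices, and each index is relevant to at most $(2^{16}+1)^2\le2^{33}$ cells. We may therefore take

$$\Delta=8R^{3/2}\cdot2h\cdot2^{33}=2^{44k+61}.$$

For $k\ge5$ we have $ep(\Delta+1)\le2^{44k+65}\exp(-\frac38\,2^{4k})<1$. The local lemma proves the claim. ∎

## 4. Self-avoiding paths with prescribed directions

Call a set $F\subset\mathbb Z^3$ *admissible* if it has the following properties.

- $0\in F$ and $F=-F$.
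- $\|f-f'\|>20K$ for all distinct $f,f'\in F$.
- For some $\theta\in\mathbb R^2$ with $\|\theta\|\le1$, the linear map $\rho(x,y,z)=(x,y)+z\theta$ satisfies $\|\rho(f)\|\le10K$ for all $f\in F$.

A path $v_0,v_1,\ldots$ in $\mathbb Z^3$ is *$F$-avoiding* if $v_j-v_i\notin F$ whenever $i\ne j$. The set $F=\{0\}$ is admissible and gives ordinary self-avoidance. This case suffices for unit steps in $\mathbb Z^4$.

**Proposition 7.** *Let $F$ be admissible and let $\sigma_1,\ldots,\sigma_n\in\{-1,1\}^3$. There are integers $\ell_{i,k}\in[1,5K]$ such that the following path is $F$-avoiding. In round $i=1,\ldots,n$, it takes $\ell_{i,1}$ steps $\sigma_{i,1}e_1$, then $\ell_{i,2}$ steps $\sigma_{i,2}e_2$, and then $\ell_{i,3}$ steps $\sigma_{i,3}e_3$.*

*Proof.* **Coarse positions.** For $0\le i\le n$, put $B_i=3(\sigma_1+\cdots+\sigma_i)$. Apply Lemma 6 to $b_i=\rho(B_i)$, and let $P_i=B_i+(q_i,0)\in\mathbb R^3$. Every $1$-cell contains $\rho(P_i)=b_i+q_i$ for at most $M$ indices, and

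$$2\le\sigma_{i,k}(P_i-P_{i-1})_k\le4. \tag{2}$$

Call indices $a,b$ *close* if

$$\|K(P_b-P_a)-f\|\le10K$$

for some $f\in F$. Such an $f$ is unique by admissibility; denote it by $f_{ab}$. Then $f_{aa}=0$ and $f_{ba}=-f_{ab}$.

Since $\|\rho(v)\|\le2\|v\|$ for all $v$, close indices satisfy $K\|\rho(P_b)-\rho(P_a)\|\le20K+10K$. Each index is therefore close to at most $61^2M$ indices.

**Fine positions.** We define

$$A_i=\lfloor KP_i\rfloor+\chi_i(1,1,1),\qquad\chi_i\in\{1,\ldots,K\},$$

where the floor is taken coordinatewise. Choose $\chi_0,\chi_1,\ldots$ in order so that

$$A_b-A_a-f_{ab}\ \text{ has no zero coordinate whenever }a\ne b\text{ are close.} \tag{3}$$

Each earlier close index excludes at most three values, and $3\cdot61^2M<K$, so this is possible.

Every coordinate of $A_i-KP_i$ lies in $(0,K]$. By (2), the integers $\ell_{i,k}=\sigma_{i,k}(A_i-A_{i-1})_k$ lie in $[K,5K]$. With these lengths, and starting from $A_0$, round $i$ goes from $A_{i-1}$ to $A_i$. Every vertex $v$ of that round satisfies

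$$\|v-KP_a\|\le5K\qquad\text{for }a\in\{i-1,i\}. \tag{4}$$

**Avoidance.** Each segment of round $i$ has two constant coordinates:

| Segment | Coordinate 1 | Coordinate 2 | Coordinate 3 |
|---|---|---|---|
| first | varies | $(A_{i-1})_2$ | $(A_{i-1})_3$ |
| second | $(A_i)_1$ | varies | $(A_{i-1})_3$ |
| third | $(A_i)_1$ | $(A_i)_2$ | varies |

Say that a segment *uses* $(a,k)$ if the entry $(A_a)_k$ appears in its row. Each pair $(a,k)$ is used by at most two segments of the whole path, and these are consecutive.

Suppose that vertices $v,v'$ of the path satisfy $v'-v=f\in F$. Their segments have a constant coordinate $k$ in common, so they use $(a,k)$ and $(b,k)$ respectively, for some $a,b$. By (4), the indices $a,b$ are close and $f_{ab}=f$. Moreover,

$$(A_b-A_a-f_{ab})_k=(v'-v-f)_k=0.$$

By (3), $a=b$, and hence $f=0$. The two segments are thus equal or consecutive. Consecutive segments are perpendicular and meet only at their common endpoint. So $v$ and $v'$ occupy the same position along the path. ∎

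## 5. Proofs of Theorems 1 and 3

We use the alphabet of $6N$ letters

$$(e,c),\qquad e\in\{\pm e_1,\pm e_2,\pm e_3\},\quad c\in\{0,\ldots,N-1\},$$

with $(e,c)^{-1}=(-e,c)$. We call $e$ the *direction* of the letter and $c$ its *colour*. The letters $(\pm e_k,c)$ have *class* $k$.

Given any sequence $u_1,u_2,\ldots$ of letters and blanks, extend it to times $t\le0$ with period $6N$, using each letter once per period.

**Proposition 8.** *For every such sequence and every admissible $F$, there is a chain $C$ with exactly one nonpositive element whose directions, read in order, trace an $F$-avoiding path.*

*Proof.* Fix $T\ge1$. We first construct a set satisfying (1) for all $t\le T$, working backwards from $\tau_0=T+1$.

At stages $i=1,2,3,\ldots$, use the classes $3,2,1,3,2,1,\ldots$ in turn. At stage $i$, for each colour, take the last time before $\tau_{i-1}$ at which a letter of that colour and the current class occurs. At least $N/2=5K$ of these $N$ letters have the same direction. Let $D_i$ be the set of their times, and put $\tau_i=\min D_i$. Thus $D_i\subset[\tau_i,\tau_{i-1})$. Stop at a stage $3n$ with $\tau_{3n}\le0$.

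Take any integers $\ell_i\in[1,5K]$. Let $C_i$ consist of the $\ell_i$ smallest elements of $D_i$, and put $C=\bigcup_i C_i$. Note that $\tau_i\in C$ for $1\le i\le3n$.

For every choice of the $\ell_i$, condition (1) holds for $t\le T$. To see this, let $s\in C_i$ and $s<t\le T$, with $u_t=u_s^{-1}$. Since $s$ is the last occurrence of its class and colour before $\tau_{i-1}$, we have $t\ge\tau_{i-1}$. In particular, $i\ge2$. The letter at time $\tau_{i-1}$ has a different class, so $s<\tau_{i-1}<t$, as required.

Read in increasing order of time, the directions of $C$ form straight runs of classes $1,2,3,1,2,3,\ldots$. The signs of the runs do not depend on the $\ell_i$, and their lengths are the $\ell_i$. By Proposition 7, we may choose the lengths so that the resulting path is $F$-avoiding.

Delete all nonpositive elements of $C$ except the largest, and call the result $C^T$. This preserves both $F$-avoidance and (1) for $t\le T$. The remaining nonpositive element lies in $(-6N,0]$. Otherwise its inverse letter would occur later in that interval, contradicting (1).

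Finally, take a sequence $T\to\infty$ along which the indicator functions of the sets $C^T\subset(-6N,\infty)$ converge pointwise. Each of the following conditions involves only finitely many times and holds for all large $T$:

- there is exactly one element in $(-6N,0]$;
- condition (1) holds for a given pair $s<t$;
- if a given finite interval meets the set, then the sum of the directions over their intersection is not in $F$.

The limiting set satisfies all these conditions, so it is the required chain. ∎

For this chain $C=\{t_1<t_2<\cdots\}$, write $u_{t_j}=(v_j-v_{j-1},c_j)$, where the path $v_0,v_1,\ldots$ is normalised by $v_1=0$. We have $m(0)=1$. By Lemma 5, a robot started at vertex $1$ of the corridor satisfies

$$J_t\ge m(t)\ge1\qquad\text{for all }t\ge0. \tag{5}$$

### Proof of Theorem 1

**The admissible set.** Choose a linear map $\phi:\mathbb R^d\to\mathbb R^2$ such that the vectors $\phi(g_i)$ span $\mathbb R^2$. Relabel the $g_i$ so that $|\det(\phi(g_1),\phi(g_2))|$ is maximal among all pairs. Compose $\phi$ with a linear isomorphism to arrange that $\phi(g_1)=(1,0)$ and $\phi(g_2)=(0,1)$. By Cramer's rule, $\|\phi(g_3)\|\le1$ and $\|\phi(g_4)\|\le1$.

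For $v=(x,y,z)\in\mathbb Z^3$ and $c\in\mathbb Z$, put

$$\psi(v,c)=xg_1+yg_2+zg_3+cg_4,$$

and let

$$F=\{f\in\mathbb Z^3:\ \psi(f,c)=0\text{ for some integer }c\text{ with }|c|<N\}.$$

This set is symmetric and contains $0$. If $f\ne f'$ belong to $F$ with witnesses $c,c'$, then $(f-f',c-c')$ is a nonzero relation among the $g_i$. Since $|c-c'|<2N\le H$, the hypothesis forces $\|f-f'\|>H>20K$. With $\theta=\phi(g_3)$, we also have $\rho(f)=-c\,\phi(g_4)$, whose norm is less than $N=10K$. Thus $F$ is admissible.

**Colouring the word.** Let $w$ be any word over $S$. Define $\xi_t\in\{0,\ldots,N-1\}$ by $\xi_0=0$ and

$$\xi_t=\begin{cases}\min(\xi_{t-1}+1,N-1)&\text{if }w_t=g_4,\\ \max(\xi_{t-1}-1,0)&\text{if }w_t=-g_4,\\ \xi_{t-1}&\text{otherwise.}\end{cases}$$

If $w_t=\pm g_k$ with $k\le3$, put $u_t=(\pm e_k,\xi_{t-1})$. Otherwise let $u_t$ be blank. This is well defined because the eight vectors $\pm g_k$ are distinct. Apply Proposition 8 to $u$ and $F$, obtaining the path $(v_j)$ and the colours $(c_j)$.

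**The maze.** Take as vertices the points $\psi(v_j,c)$ with $0\le c<N$. They are distinct: if $\psi(v_i,c)=\psi(v_j,c')$, then $v_j-v_i\in F$, so $i=j$ and hence $c=c'$. Include exactly the following edges:

- for each $j\ge0$, the path $\psi(v_j,0),\psi(v_j,1),\ldots,\psi(v_j,N-1)$, called *lane $j$*;
- for each $j\ge1$, the edge from $\psi(v_{j-1},c_j)$ to $\psi(v_j,c_j)$.

This is a tree in the Cayley graph, and it contains the origin $\psi(v_1,0)$.

We claim that $x_t=\psi(v_{J_t},\xi_t)$ for all $t$. This follows by induction. A move $\pm g_4$ acts within the current lane exactly as in the definition of $\xi$. A move $\pm g_k$ with $k\le3$ takes the robot from lane $j$ to lane $j+1$ precisely when $u_t=u_{t_{j+1}}$, and to lane $j-1$ precisely when $u_t=u_{t_j}^{-1}$. All other moves are blocked.

By (5), the robot never enters lane $0$. The vertex $\psi(v_0,c_1)$ of that lane is at graph distance $c_1+1\le N\le H$ from the origin. ∎

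### Proof of Theorem 3

Since $d\ge H\ge3N$, we can identify the unit steps along the first $3N$ coordinate axes with our $6N$ letters, respecting inverses. Treat all other unit steps as blanks, and apply Proposition 8 with $F=\{0\}$.

Let $p_0,p_1,\ldots$ be the path in $\mathbb Z^d$ whose steps are the letters of the chain, translated so that $p_1=0$. The linear map sending each letter to its direction takes $p_j$ to $v_j$, so this path is self-avoiding. The robot on it is at $p_{J_t}$ at time $t$. By (5), it never visits $p_0$.

In a uniformly random word, almost surely every letter occurs infinitely often. Condition (1) then forces $C$ to be infinite, and $J_t\ge m(t)\to\infty$. ∎

## 6. Linear speed: proof of Theorem 4

Extend the random word to independent uniform unit steps $(w_t)_{t\in\mathbb Z}$. Define $(Y_t)_{t\in\mathbb Z}$ by $Y_0=0$ and $Y_t-Y_{t-1}=\langle w_t,e_2\rangle$.

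Let $\pi(t)$ be the largest $s<t$ such that $w_s=e_1$ and no $s'\in(s,t)$ has both $w_{s'}=-e_1$ and $Y_{s'}=Y_s$. The gap $t-\pi(t)$ is a stopping time for the reversed sequence $w_{t-1},w_{t-2},\ldots$. We first bound its tail.

Call $s<t$ *fresh* if $Y_s\notin\{Y_{s+1},\ldots,Y_{t-1}\}$. When the word is read backwards, freshness of $s$ is known before $w_s$ is read. If $s$ is fresh and $w_s=e_1$, then $\pi(t)\ge s$. The probability that none of the first $k$ fresh times carries $e_1$ is $(1-1/(2d))^k$.

The number of fresh times in $[t-n,t-1]$ equals the number of values taken by $Y$ on that interval. By the central limit theorem, there is $\gamma=\gamma(d)>0$ such that, for every $k\ge1$, a block of $k^2$ increments of $Y$ has sum at least $k$ with probability at least $\gamma$. One such block produces at least $k$ values. Hence

$$\mathbb P(t-\pi(t)>n)\le\Big(1-\frac1{2d}\Big)^k+(1-\gamma)^{\lfloor(n-1)/k^2\rfloor}.$$

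Taking $k=\lceil n^{1/3}\rceil$ shows that the gap is almost surely finite and has all moments. Let $\mu$ be its mean.

By the stopping time property, the gaps in $t,\pi(t),\pi^2(t),\ldots$ are independent and identically distributed. The fourth moment bound for centred sums gives

$$\mathbb P\big(\pi^{\lfloor t/(2\mu)\rfloor}(t)\le0\big)=O(t^{-2}).$$

By the Borel–Cantelli lemma, almost surely all large $t$ satisfy

$$\pi(t)\ge t/2\qquad\text{and}\qquad\pi^{\lfloor t/(2\mu)\rfloor}(t)\ge1. \tag{6}$$

Form a forest on the positive integers by making $\pi(t)$ the parent of $t$ whenever $\pi(t)\ge1$. By the first part of (6), it has finitely many roots, and each vertex has finitely many children. König's lemma gives an infinite sequence $t_1<t_2<\cdots$, starting at a root, with $\pi(t_{j+1})=t_j$. By the second part of (6), $j-1\ge\lfloor t_j/(2\mu)\rfloor$ for large $j$, and so $t_j<2\mu j$.

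Put $u_t=(w_t,Y_t)$ when $w_t=\pm e_1$, and let $u_t$ be blank otherwise, with $(e,y)^{-1}=(-e,y)$. By the definition of $\pi$, the set $\{t_1,t_2,\ldots\}$ is a chain.

Let the maze consist of the lines $je_1+\mathbb Ze_2$ for $j\ge0$, with lines $j-1$ and $j$ joined by a single edge at height $Y_{t_j}$. The robot's second coordinate is always $Y_t$. Its first coordinate follows the corridor of the chain, starting from vertex $0$. Lemma 5 gives $\langle x_t,e_1\rangle\ge j$ for all $t\ge t_j$. Therefore

$$\liminf_{t\to\infty}\frac{\langle x_t,e_1\rangle}{t}\ge\frac1{2\mu}.\qquad∎$$

## 7. The remaining nearest-neighbour cases

In Theorem 1, two generators spread the corridor out, a third lets it pass its earlier parts, and the fourth supplies the colours. With unit steps in $\mathbb Z^3$, spending one axis on colours confines the corridor to a plane. The analogue of Proposition 7 fails there: a self-avoiding path with successive directions east, north, west, south, east, … must spiral, and cannot continue indefinitely with bounded segment lengths. Settling $d=2$ and $d=3$ for unit steps therefore requires a further idea.

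## References

[1] R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lovász and C. Rackoff, *Random walks, universal traversal sequences, and the complexity of maze problems*, Proc. 20th IEEE Symposium on Foundations of Computer Science (1979), 218–223.

[2] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[3] J. Aru, C. Groenland, T. Johnston, B. Narayanan, A. Roberts and A. Scott, *Exceptional graphs for the random walk*, Ann. Inst. Henri Poincaré Probab. Stat. **56** (2020), 2017–2027; arXiv:1805.06277.

[4] S. David and M. Tiba, *Solvability of mazes by blind robots*, arXiv:1804.05439 (2018).

[5] P. Erdős and L. Lovász, *Problems and results on 3-chromatic hypergraphs and some related questions*, in Infinite and Finite Sets, North-Holland, 1975, 609–627.
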